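\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title{Zero-sum Ramsey numbers of $d$-degenerate graphs\\ are linear in every cyclic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph with $n$ vertices and $m$ edges, and let $k$ divide $m$. The zero-sum Ramsey number $R(G,\ZZ_k)$ is the least $N$ such that every coloring of $E(K_N)$ by elements of $\ZZ_k$ contains a copy of $G$ whose colors add up to zero.

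We prove that $R(G,\ZZ_k)\le C(d)\,n$ for every $d$-degenerate graph $G$ and every $k$ dividing $m$. This settles the cyclic case of a conjecture of Katz, Lian, Malekshahian and Shapiro. We also prove the optimal bound $R(G,\ZZ_p)\le n+p-1$ for every prime $p$ dividing $m$ with $m\ge C_0d^3p$, where $C_0$ is an absolute constant. Shapiro had shown that $R(G,\ZZ_p)\le n+(3+3d)p$ for primes with $p>2d$ and $m\ge 2pd(d+1)^2$.
\end{abstract}

\section{Introduction}

Ramsey theory studies the patterns that no coloring of a large structure can avoid. For a graph $G$, the classical Ramsey number $R(G)$ is the least $N$ for which every red-blue coloring of $E(K_N)$ has a monochromatic copy of $G$. Prompted by the Erd\H{o}s--Ginzburg--Ziv theorem \cite{EGZ}, Bialostocki and Dierker \cite{BD} considered an algebraic version in which the colors are group elements.

\begin{defn}
For a graph $G$ and a finite abelian group $\Gamma$, the \emph{zero-sum Ramsey number} $R(G,\Gamma)$ is the least $N$ such that every $c:E(K_N)\to\Gamma$ admits an injection $f:V(G)\to V(K_N)$ with
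\[c(f):=\sum_{xy\in E(G)}c(f(x)f(y))=0.\]
\end{defn}

We always write $n=|V(G)|$ and $m=e(G)$. If $|\Gamma|$ divides $m$, then monochromatic copies have sum zero, so $R(G,\Gamma)$ is finite. Colorings by $0$ and $1$ show that $R(G,\ZZ_m)\ge R(G)$. A linear bound on $R(G,\ZZ_m)$ is therefore possible only for graphs with linear Ramsey number. Lee \cite{Lee}, proving a conjecture of Burr and Erd\H{o}s, showed that the following graphs have this property.

\begin{defn}
A graph is \emph{$d$-degenerate} if its vertices can be listed so that each has at most $d$ earlier neighbors.
\end{defn}

Katz, Lian, Malekshahian and Shapiro \cite{KLMS} proved that $R(G,\Gamma)=O(n)$ when $G$ has bounded degree and $|\Gamma|$ divides $m$. They conjectured the same for $d$-degenerate graphs. Progress on this has concerned groups of prime order much smaller than $m$. Colucci and D'Emidio \cite{CD} obtained $R(G,\ZZ_p)\le n+9p-12$ for forests with $\Omega(p^2)$ edges, and conjectured that $n+p-1$ is the right bound for large forests. Shapiro \cite{Sh} proved $R(G,\ZZ_p)\le n+(3+3d)p$ for $d$-degenerate graphs when $p>2d$ and $m\ge 2pd(d+1)^2$. Heath and Simmons \cite{HS} treated graphs with a large $2$-packing.

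Our main result covers every modulus, prime or not, up to and including $k=m$.

\begin{theorem}\label{main}
For every $d\ge1$ there is $C(d)$ such that, if $G$ is a $d$-degenerate graph with $n$ vertices and $m$ edges and $k$ divides $m$, then
\[R(G,\ZZ_k)\le C(d)\,n.\]
\end{theorem}

For small prime moduli we find the best possible bound.

\begin{theorem}\label{sharp}
There is an absolute constant $C_0$ such that, if $G$ is a $d$-degenerate graph with $n$ vertices and $m$ edges and $p\le m/(C_0d^3)$ is a prime dividing $m$, then
\[R(G,\ZZ_p)\le n+p-1.\]
\end{theorem}

The range in Theorem~\ref{sharp} is that of \cite{Sh} up to an absolute constant, without the condition $p>2d$. The case $d=1$ gives the bound conjectured in \cite{CD}. Matchings attain it \cite{BD}: in $K_{n+p-2}$, give color $1$ to the edges meeting a fixed set of $p-1$ vertices and color $0$ to the rest. Every matching on $n$ vertices then has between $1$ and $p-1$ edges of color $1$. Together, the two theorems give $R(G,\ZZ_p)\le n+O_d(p)$ for \emph{every} prime $p$ dividing $m$. The constant in Theorem~\ref{main} must be at least exponential in $d$, by the lower bound on $R(G)$ of Graham, R\"odl and Ruci\'nski \cite{GRR}.

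The conjecture of \cite{KLMS} also includes non-cyclic groups, and we do not resolve that part; see Section~\ref{sec:conc}. For related work we refer to the survey \cite{Caro}, to \cite{CH,WW} for cycles, to \cite{CH3} for the modulus $3$, and to \cite{Costa} (which we could not consult) for bounded treewidth.

\section{Theorem \ref{main}}

This section reduces Theorem~\ref{main} to an embedding lemma, which is proved in Section~\ref{sec:lemma}. The additive input is Kneser's theorem. In $\ZZ_p$ it specializes to the Cauchy--Davenport theorem.

\begin{theorem}[Kneser \cite{Kn}]
Let $A_1,\dots,A_r$ be non-empty subsets of a finite abelian group. Put $\Sigma=A_1+\dots+A_r$ and let $L=\{g:\Sigma+g=\Sigma\}$ be its stabilizer. Then $|\Sigma|\ge\sum_i|A_i|-(r-1)|L|$.
\end{theorem}

\subsection{Terminology}

Isolated vertices can be placed last, so we assume that $G$ has none. Since $\ZZ_k$ is a subgroup of $\ZZ_m$, in proving Theorem~\ref{main} we may take $k=m$. Then $k/d\le n\le 2k$. By Ramsey's theorem we may also assume that $k$ is large. We omit floors and ceilings.

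Let $\Gamma=\ZZ_k$. The letter $a$, with or without decorations, always denotes a divisor of $k$, and $\Gamma_a$ is the subgroup of order $a$. Put
\[s(a)=k/a^{0.9},\qquad t(a)=k/a^{0.99}.\]
We use the same notation for real arguments.

Let $R$ be a set of $N$ vertices whose pairs are colored by $c$. The \emph{row} of $u\in R$ is the function $c_u(w)=c(uw)$, with $c_u(u)=0$. For a tuple $\bu=(u_1,\dots,u_j)$ let $c_\bu=\sum_i c_{u_i}$. If $f$ is defined on the neighborhood $N_G(y)$, we write $F_y=c_\bu$ for $\bu=f(N_G(y))$. Thus $F_y(w)$ is the contribution of the edges at $y$ when $y$ is sent to $w$.

A function into $\Gamma$ is \emph{$(a,h)$-flat on $X$} if it is constant modulo $\Gamma_a$ on all but at most $h$ elements of $X$. When $X$ is not mentioned, $X=R$. Two sets are \emph{$a$-separated} if no value on one is congruent modulo $\Gamma_a$ to a value on the other.

\begin{fact}\label{two}
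If a function is not $(a,h)$-flat on $X$ and $|X|\ge2h$, then $X$ contains two $a$-separated sets of size at least $h/2$.
\end{fact}

Indeed, if some class modulo $\Gamma_a$ has at least $h/2$ elements, take it and its complement. Otherwise take a union of classes of size between $h/2$ and $h$, and its complement.

\begin{fact}\label{gcd}
If neither of $a,a'$ divides the other, then $s(a)+s(a')\le s(\gcd(a,a'))$, and likewise for $t$.
\end{fact}

This holds because $2^{-0.9}+3^{-0.9}<1$. Since $\Gamma_a\cap\Gamma_{a'}=\Gamma_{\gcd(a,a')}$, it follows that the set of $a$ for which a given function is $(a,s(a))$-flat is closed under greatest common divisors. Its least member therefore divides all the others. We will use this reasoning for several similar properties.

\subsection{Proof overview and key lemmas}

As in \cite{CD,KLMS,Sh}, we look for an embedding that allows many independent local changes. A \emph{system of sites} is a family of disjoint sets of one or two vertices of $G$, with no edge between different sets. Given an injection $f$, a \emph{switch} moves the vertices of one site to distinct vertices outside the image of $f$. Its \emph{value} is the resulting change in $c(f)$. An \emph{$\alpha$-fan} consists of $\alpha$ switches with distinct values at one single-vertex site. Switches, or fans, are \emph{independent} if they use different sites and disjoint sets of new positions. Independent switches can be made simultaneously, and their values add.

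The aim is to find a subgroup $H$ that contains $c(f)$ and all of whose elements are sums of switch values. Vertices of high degree make this hard. If $G$ consists mostly of a copy of $K_{j,n'}$, then the switches see only a sum of $j$ rows. These rows may cancel, and different rows may generate different subgroups. We will find a set of host vertices in which cancellation is rare and most edges have the same color modulo $H$. This set may have size $o(N)$. It is large enough when $G$ has a small vertex cover. When $G$ has no small cover, the edges of an induced matching provide additional sites.

\begin{lemma}\label{skeleton}
There is $\gamma_0=\gamma_0(d)>0$ for which we can find a partition $V(G)=U\cup Y$, a set $J\subset Y$ and an induced matching $\cM$ with $\mu\ge0$ edges such that:
\begin{enumerate}
\item $Y$ is independent, and its vertices have degree at most $4d$;
\item $|J|\ge\gamma_0k$, and all vertices of $J$ have the same degree $j$;
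\item no vertex of $\cM$ lies in $J$ or has a neighbor in $J$;
\item $|U|\le(\mu+1)/\gamma_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
At least half of the vertices have degree at most $4d$, and $G$ is $(d+1)$-colorable. So there is an independent set $J_0$ of at least $n/(8d(d+1))$ vertices of equal degree $j\le4d$. Let $S$ be the vertex set of a maximal matching $\cM_0$. Let $Z$ be the set of vertices outside $S$ of degree more than $4d$. Then $4d|Z|\le d(|Z|+|S|)$, so $|Z|\le|S|$. Put $U=(S\cup Z\cup N_G(S\cap J_0))\setminus J_0$. Its complement $Y$ satisfies the first property, and $|U|\le(4d+2)|S|$.

Any $i$ edges of $\cM_0$ span at most $2di$ edges of $G$. The graph recording which edges of $\cM_0$ are joined is therefore $4d$-degenerate, and $\cM_0$ contains an induced matching with $\mu_1\ge|\cM_0|/(4d+1)$ edges. Each vertex of $J_0$ lies in or is adjacent to at most $4d+1$ of them. By averaging, some $\mu=\lfloor\mu_1/(8d+2)\rfloor$ of these edges contain or are adjacent to at most half of $J_0$. Let $\cM$ consist of these edges, and let $J$ be the rest of $J_0$.
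\end{proof}

We fix these objects, and in particular $j$, until the end of Section~\ref{sec:lemma}.

\begin{defn}\label{adj}
An injection $f:V(G)\to R$ is \emph{$(\gamma,M,\alpha)$-adjustable} if there are a system of sites and a subgroup $H$ containing $c(f)$ such that:
\begin{enumerate}
\item there are $\gamma k$ independent $\alpha$-fans;
\item for each $a\ge M$ with $H\not\subset\Gamma_a$, there are either
\begin{enumerate}[(a)]
\item $\gamma t(a)$ independent switches with values outside $\Gamma_a$, or
\item $\sqrt k$ independent switches with a common value outside $\Gamma_a$ of order at most $k^{0.1}$.
\end{enumerate}
\end{enumerate}
\end{defn}

\begin{lemma}\label{absorb}
Let $M$ be large in terms of $\gamma$, let $\alpha\ge4M+32/\gamma$, and let $k$ be large. If there is a $(\gamma,M,\alpha)$-adjustable injection, then there is a zero-sum copy of $G$.
\end{lemma}

\begin{proof}
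Independently, give each site and each vertex of $R$ at most one \emph{level}: level $0$ with probability $1/2$, and level $i\ge1$ with probability $1/(4i^2)$. A switch has level $i$ if its site and its new positions do.

Each fan contains $\alpha/4$ switches of level $0$ with probability at least $1/4$. Now consider $a$ as in Definition~\ref{adj}, with $2^i\le a<2^{i+1}$. Each of the corresponding switches has level $i$ with probability at least $(4i^2)^{-3}$. In case (a) the expected number of them with level $i$ is at least $2k/a$, as $a\ge M$, and it is also at least $k^{0.005}$. By Chernoff's inequality and a union bound, we can fix the levels so that:
\begin{itemize}
\item $\gamma k/8$ fans each have $\alpha/4$ switches of level $0$;
\item for each such $a$, at least $k/a$ of its switches in case (a), or $k^{0.1}$ in case (b), have level $i$.
\end{itemize}

We build a set $\Sigma\ni0$ of attainable changes in $c(f)$. Start with the changes obtained by using at most one level $0$ switch from each of these fans. If $\Sigma$ has stabilizer $\Gamma_a$ and $a<\alpha/4$, Kneser's theorem gives $k\ge(\gamma k/8)(\alpha/4-a)$. So in any case $a\ge M$.

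While the stabilizer $\Gamma_a$ does not contain $H$, take the level $i$ switches for $a$. For each of their values $\delta$ in turn, replace $\Sigma$ by $\Sigma+\{0,\delta\}$. The stabilizer cannot shrink, and we claim that it grows. In case (b) it acquires the common value. In case (a), as long as it remains $\Gamma_a$, each switch adds a coset of $\Gamma_a$ to $\Sigma$, and this cannot happen $k/a$ times. So the order of the stabilizer at least doubles. The next round then uses a higher level, and its switches are independent of those already used.

At the end the stabilizer contains $H$. As $0\in\Sigma$, we get $-c(f)\in H\subset\Sigma$.
\end{proof}

\begin{lemma}\label{embed}
There are $\gamma>0$ and $M_0$, depending only on $d$, such that for all $M\ge M_0$ and all $\alpha$ there is $C$ with the following property. If $k$ is large and $N=Ck$, then every coloring of the pairs of $R$ by $\Gamma$ has a monochromatic copy of $G$ or a $(\gamma,M,\alpha)$-adjustable injection.
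\end{lemma}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\gamma$ and $M_0$ from Lemma~\ref{embed}. Choose $M\ge M_0$ and $\alpha$ as Lemma~\ref{absorb} requires, and then take $C$ from Lemma~\ref{embed}. All of these depend only on $d$. A monochromatic copy of $G$ has sum zero, and an adjustable injection yields a zero-sum copy. Hence $R(G,\ZZ_k)\le Ck\le Cdn$ for large $k$.
\end{proof}

\section{Proof of Lemma \ref{embed}}\label{sec:lemma}

We first deal with colorings in which many vertices see few colors. We then show how to prevent rows from cancelling, and finally construct $f$.

\subsection{Embedding a $d$-degenerate graph}

We need a counting form of Lee's theorem. The proof is a version of his dependent random choice and random greedy argument \cite{Lee}, included because we use a different hypothesis. Dragani\'c and Sudakov \cite{DS} prove a quantitatively strong statement of this kind for bounded degree.

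\begin{lemma}\label{cliques}
For all $d$ and $\varepsilon>0$ there is $C$ such that every graph with $N\ge Cn$ vertices and at least $\varepsilon N^{d+1}$ copies of $K_{d+1}$ contains every $d$-degenerate graph $G$ on $n$ vertices.
\end{lemma}

\begin{proof}
Put $r=d+1$, $\Delta=4d$ and $h=16\Delta^2$. The constants $K_1,K_2,K_3$ below depend only on $d$ and $\varepsilon$.

Consider lists $T=(T_1,\dots,T_r)$ of $h$-tuples of host vertices in which vertices from different tuples are adjacent. By $r$ applications of Jensen's inequality, there are at least $\varepsilon^{h^r}N^{rh}$ of them. Let $A_i$ be the common neighborhood of all the $T_{i'}$ with $i'\ne i$. For a tuple $\bv$ of at most $\Delta$ vertices of $\bigcup_{i'\ne i}A_{i'}$, let $A_i(\bv)$ be its common neighborhood in $A_i$, and put $\omega_i(\bv)=N/|A_i(\bv)|$.

The set $A_i(\bv)$ contains $T_i$, and it is determined by $\bv$ and the other tuples. With these fixed, the sum of $\omega_i(\bv)^h$ over the possible $T_i$ is thus at most $N^h$. By averaging, we can fix $T$ so that
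\begin{equation}\label{moment}
\sum_{\bv\text{ of length }e}\omega_i(\bv)^h\le K_1N^e\qquad(1\le i\le r,\ 0\le e\le\Delta).
\end{equation}
In particular $|A_i|\ge N/K_1$ and $\omega_i(\bv)^{4\Delta}\le K_1N^{1/4}$.

Let $U_0=V(G)$, and let $U_{l+1}$ consist of the vertices of $U_l$ with more than $\Delta$ neighbors in $U_l$. Then $|U_l|\le2^{-l}n$. Properly color $G$ with $r$ colors, and let \emph{class} $(l,i)$ be the set of vertices of color $i$ in $U_l\setminus U_{l+1}$. Order the classes by decreasing $l$. The \emph{parents} of a vertex are its neighbors in earlier classes; it has at most $\Delta$ of them.

Independently give each host vertex at most one label, namely $(l,i)$ with probability $p_l=2^{-l/2}/(4r)$, for $l\le\log_2n$. Let $V_{l,i}$ be the set of vertices of $A_i$ with label $(l,i)$. By Chernoff's inequality, with probability at least $1/2$ we have, for all $l,i,\bv$,
\[|V_{l,i}|\le2p_lN\qquad\text{and}\qquad|V_{l,i}\cap A_i(\bv)|\ge\frac{p_lN}{2\omega_i(\bv)}.\]
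We condition on this event.

Embed the classes in order. If $x$ is in class $(l,i)$ and its parents have images $\bv$, put $\omega_x=\omega_i(\bv)$ and call $V_{l,i}\cap A_i(\bv)$ its set of \emph{candidates}. Treat the vertices of a class in decreasing order of $\omega_x$. If at least half of the candidates of $x$ are unused, send $x$ to a uniformly random unused one. Otherwise record a \emph{failure} and send $x$ to a uniformly random candidate. If the $e$th vertex of class $(l,i)$ fails, it has fewer than $2e$ candidates. The first $e$ vertices then all have $\omega_x\ge p_lN/(4e)$, so the sum of $\omega_x$ over the class is at least $p_lN/4$.

For $Z\subset V(G)$, let $\EE_Z$ refer to the modified process in which each vertex of $Z$ is sent to a uniformly random vertex of its set $V_{l,i}$. Expectations include the choice of labels. Suppose that $Z$ contains all $e$ parents of $x$. Their images equal a given tuple of distinct vertices with probability at most $2(2K_1/N)^e$, and they have a repetition with probability $O(N^{-1/2})$. So \eqref{moment} gives $\EE_Z\,\omega_x^{4\Delta}\le K_2$.

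We show by induction along the classes that $\EE_Z\,\omega_x^{2\Delta}\le K_3:=64^\Delta K_2$ for every $Z$. Let $Z'$ be $Z$ together with the parents of $x$. The original rule sends a vertex $y$ to any given position with probability at most $8\omega_y/|V_{l,i}|$, where $(l,i)$ is its class. With products over the parents $y$ of $x$, we get
\[
\EE_Z\,\omega_x^{2\Delta}\le8^\Delta\,\EE_{Z'}\Big[\omega_x^{2\Delta}\prod_y\omega_y\Big]
\le8^\Delta K_2^{1/2}\Big(\EE_{Z'}\prod_y\omega_y^2\Big)^{1/2}\le8^\Delta K_2^{1/2}K_3^{1/2}=K_3.
\]
Here we used the Cauchy--Schwarz inequality, and then the AM--GM inequality with the induction hypothesis.

Take $Z=\emptyset$. By Markov's inequality, a failure occurs with probability at most $\sum_{l,i}4K_32^{-l}n/(p_lN)$, which is less than $1$ for large $C$. A run without failures is an embedding of $G$.
\end{proof}

Given a constant $K$, call $u\in R$ \emph{poor} if $c_u$ takes at most $K$ values outside some set of $Kk$ vertices.

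\begin{lemma}\label{poor}
If $N/k$ is large in terms of $K$ and $d$, and at least $N/10$ vertices are poor, then there is a monochromatic copy of $G$.
\end{lemma}

\begin{proof}
Give each poor vertex the list of its $K$ values. Call an edge between poor vertices \emph{listed} if its color is in both lists. At most $KkN$ edges between poor vertices are unlisted.

There is $h=h(K,d)$ such that any $h$ vertices spanning only listed edges contain a monochromatic $K_{d+1}$. To see this, repeatedly pick a vertex and pass to its largest monochromatic neighborhood. All the colors met appear at the last vertex, so after $Kd$ steps some color has been met $d$ times.

A random set of $h$ poor vertices spans only listed edges with probability at least $1/2$. So there are at least $\varepsilon N^{d+1}$ monochromatic listed copies of $K_{d+1}$, where $\varepsilon=\varepsilon(K,d)>0$. Suppose that $\kappa_g$ of them have color $g$, and that $g$ lies in $n_g$ lists. Then $\kappa_g\le n_g^{d+1}$ and $\sum_g n_g\le KN$. Hence $\varepsilon N^{d+1}\le KN\max_g\kappa_g^{d/(d+1)}$, and Lemma~\ref{cliques} applies to the best color.
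\end{proof}

\subsection{Preventing cancellation}

For $u\in R$, let $a_u$ be the least $a$ for which $c_u$ is $(a,s(a))$-flat. Fix a set $E_u$ of at most $s(a_u)$ vertices outside which $c_u$ is constant modulo $\Gamma_{a_u}$. Write $E(\bu)=\bigcup_iE_{u_i}$, and put $D=(j!)^j$. Fractions of tuples always refer to ordered $j$-tuples, with repetition allowed.

The next lemma adapts Erd\H{o}s's method for finding sum-free subsets \cite{Er}, one prime at a time. For $S\subset R$, let $n_u(S)$ be the order of the subgroup generated by the differences of the values of $c_u$ on $S$. For an integer $z$, let $z^{[\nu]}$ be its largest divisor composed of its $\nu$ smallest prime factors. Thus $z^{[\nu]}=z$ if $z$ has at most $\nu$ distinct prime factors.

\begin{lemma}\label{sumfree}
There is $\beta=\beta(j)>0$ such that, for all $S,W\subset R$ and $\nu\ge1$, some $W'\subset W$ with $|W'|\ge\beta^\nu|W|$ has the following property. If $\bu\in(W')^j$ and $c_\bu$ is constant modulo $\Gamma_a$ on $S$, then $n_{u_i}(S)^{[\nu]}$ divides $Da$ for some $i$. If each $n_{u_i}(S)$ has at most $\nu$ distinct prime factors, this holds for every $i$.
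\end{lemma}

\begin{proof}
Write $n_u=n_u(S)$. We may assume that $S$ contains a vertex $x_0$. Choose independent uniform $\lambda_x\in\ZZ_k$ for $x\in S$, and put $\delta_u=\sum_x\lambda_x(c_u(x)-c_u(x_0))$. Then $\delta_u$ is uniform in $\Gamma_{n_u}$.

Let $p$ be a prime dividing $n_u$, and let $p^e$ and $p^{e-v}$ be the $p$-parts of $k$ and $n_u$. The component of $\delta_u$ in $\ZZ_{p^e}$ is $p^vz$, with $z$ uniform modulo $p^{e-v}$. These components are independent for different primes. Call $p$ \emph{favorable} for $u$ if
\begin{itemize}
\item $p>j$ and the residue of $z$ modulo $p$ lies in $[1,(p-1)/j]$, or
\item $p\le j$ and $z\equiv1\pmod{p^{\min(j,e-v)}}$.
\end{itemize}
This has probability at least $\beta=\min(1/(4j),j^{-j})$. Let $W'$ consist of those $u\in W$ for which all primes dividing $n_u^{[\nu]}$ are favorable. Some choice of the $\lambda_x$ gives $|W'|\ge\beta^\nu|W|$.

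Let $\bu$ be as in the statement, so that $\delta=\sum_i\delta_{u_i}\in\Gamma_a$. Define the \emph{cutoff} of $u$ to be the $\nu$th smallest prime factor of $n_u$ if it has more than $\nu$ prime factors, and $\infty$ otherwise. Let $u_1$ be any entry with least cutoff, and let $p$ divide $n_{u_1}^{[\nu]}$. For every $i$, either $p\nmid n_{u_i}$, in which case $\delta_{u_i}$ has $p$-component zero, or $p$ is favorable for $u_i$. Let $v$ be the least of the exponents $v_i$ for the indices of the second kind.

If $p>j$, the $p$-component of $\delta$ is not divisible by $p^{v+1}$. If $p\le j$, it is congruent to $p^v\sum_ip^{v_i-v}$ modulo $p^{\min(v+j,e)}$. A sum of at most $j$ powers of $p$, one of which is $1$, is not divisible by $p^j$, because each carry reduces the number of terms. In both cases $p^{e-v}$ divides $D$ times the order of $\delta$. Hence $n_{u_1}^{[\nu]}$ divides $Da$.
\end{proof}

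We apply this with two kinds of random set $S$. Call $\bu$ \emph{$B$-free} if $c_\bu$ is not $(a,t(a))$-flat for any $a$ with $M\le a\le B$.

\begin{lemma}\label{free}
Let $\eta_0>0$, let $M$ be large in terms of $j$ and $\eta_0$, and let $B\ge M$. If $a_u>B^{1.02}$ for all $u\in W$, then there is $W'\subset W$ with $|W'|\ge B^{-0.01/j}|W|$ in which all but an $\eta_0$ fraction of the tuples are $B$-free.
\end{lemma}

\begin{proof}
Let $M\le L\le B$ and $\varepsilon=10^{-4}/j$. Call $\bu$ \emph{$L$-bad} if $c_\bu$ is $(a,t(a))$-flat for some $a\in[L^{0.99},L]$. For each such tuple fix $a$ and an exceptional set, which has size at most $k/L^{0.98}$. We first find a subset of $W$ of density at least $L^{-\varepsilon}$ in which at most an $L^{-0.05}$ fraction of the tuples are $L$-bad.

Put each vertex in $S$ independently with probability $L^{0.92}/k$. For $u\in W$ and $a\le DL$ we have $a<a_u$, so $c_u$ is not $(a,k/L^{0.91})$-flat. The set $S$ misses one of the two sets given by Fact~\ref{two} with probability at most $2\exp(-L^{0.01}/2)$. A union bound over $a$ shows that $n_u(S)>DL$ with probability at least $0.9$. Also, $S$ meets the exceptional set of a given $L$-bad tuple with probability at most $L^{-0.06}$. By Markov's inequality, we can fix $S$ so that half of the $u\in W$ have $n_u(S)>DL$, and so that $S$ meets the exceptional sets of at most $2L^{-0.06}|W|^j$ bad tuples.

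Apply Lemma~\ref{sumfree} to this half of $W$, with the least $\nu$ such that $\nu!>DL$. Then $n_u(S)^{[\nu]}>DL$ for these $u$, and $\nu=o(\log L)$. The resulting set has density at least $\beta^\nu/2\ge L^{-\varepsilon}$. By the lemma, $S$ meets the exceptional set of each of its $L$-bad tuples. So they form a fraction at most $2L^{-0.06+j\varepsilon}\le L^{-0.05}$.

Now carry this out successively for $L=B,B^{0.99},B^{0.99^2},\dots$, as long as $L\ge M$. The final density is at least $B^{-100\varepsilon}$. The steps after $L$ shrink the set by a factor at most $L^{100\varepsilon}$, so the final fraction of $L$-bad tuples is at most $L^{-0.04}$. The sum of these fractions is below $\eta_0$ when $M$ is large.
\end{proof}

Given $A$, call $\bu$ \emph{faithful} if every $a_{u_i}$ divides $Da$ whenever $c_\bu$ is $(a,k/A^{0.94})$-flat on $R\setminus E(\bu)$. Below, $o(1)$ refers to $A\to\infty$.

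\begin{lemma}\label{faithful}
Let $A$ be large. If $A\le a_u<2A$ for all $u\in W$, then there is $W'\subset W$ with $|W'|\ge A^{-o(1)}|W|$ in which all but an $A^{-0.03}$ fraction of the tuples are faithful.
\end{lemma}

\begin{proof}
Put each vertex in $S$ independently with probability $\sqrt{\log A}/s(A)$. Let $u\in W$, and let $p$ be a prime dividing $a_u$. We have $s(a_u/p)-s(a_u)\ge0.4s(A)$. By the minimality of $a_u$, the row $c_u$ is therefore not $(a_u/p,\,0.4s(A))$-flat on $R\setminus E_u$. With probability at least $1/2$, the set $S$ meets both sets given by Fact~\ref{two} for every such $p$. Independently, it avoids $E_u$ with probability at least $\exp(-2\sqrt{\log A})$.

If both events occur, then $n_u(S)=a_u$, and we call $u$ \emph{successful}. This has probability at least $\sigma=\frac12\exp(-2\sqrt{\log A})=A^{-o(1)}$. So with probability at least $\sigma/2$, there are at least $\sigma|W|/2$ successful vertices.

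For each unfaithful tuple fix a witnessing $a$ and exceptional set. The set $S$ meets this exceptional set with probability at most $A^{-0.04+o(1)}$. By Markov's inequality, we can fix $S$ with $\sigma|W|/2$ successful vertices so that this happens for at most $A^{-0.04+o(1)}|W|^j$ tuples.

Apply Lemma~\ref{sumfree} to the successful vertices. Take $\nu=o(\log A)$ to be the largest number of distinct prime factors of an integer below $2A$. For a tuple $\bu$ in the resulting set, $S$ avoids $E(\bu)$. So if $\bu$ is unfaithful, $S$ must meet its exceptional set. The bound follows.
\end{proof}

\subsection{Embedding into $R$}

\begin{proof}[Proof of Lemma \ref{embed}]
Put $\gamma=\min\{1/100,\gamma_0/(8d+2)\}$. Choose $\eta$ small in terms of $d$, then $\eta_0$ small in terms of $\eta$, and then $M_0$ large. Given $M\ge M_0$ and $\alpha$, choose $K$ large and then $C$ large. Implicit constants depend only on $d$. By Lemma~\ref{poor}, we may assume that fewer than $N/10$ vertices are poor. A vertex $u$ that is not poor has $a_u>K$.

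Call a tuple $\bu$ \emph{rich} if $c_\bu$ takes at least $\alpha$ values outside every set of $(\alpha+2)k$ vertices. We claim that
\begin{equation}\label{rich}
\text{in any set without poor vertices, at least a $\tfrac1{j+1}$ fraction of the tuples are rich.}
\end{equation}
Given $u_0,\dots,u_j$, let $\phi_i$ be the sum of their rows with $c_{u_i}$ omitted. Then $jc_{u_0}=\phi_1+\dots+\phi_j-(j-1)\phi_0$. Multiplication by $j$ is at most $j$-to-one on $\Gamma$. So if none of these $j+1$ tuples is rich, then $c_{u_0}$ takes at most $j\alpha^{j+1}$ values outside $(j+1)(\alpha+2)k$ vertices, and $u_0$ is poor. Averaging proves \eqref{rich}.

If $\gamma k$ vertices $y\in J$ have rich tuples $f(N_G(y))$, we can choose independent $\alpha$-fans at them greedily. This is how the first condition of Definition~\ref{adj} will be met.

Call distinct vertices $x,x',w,w'$ an \emph{$a$-skew quadruple} if
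\[c(xw)-c(xw')-c(x'w)+c(x'w')\notin\Gamma_a.\]
Call $a$ \emph{split} if some set of at most $t(a)$ vertices meets every $a$-skew quadruple. If $a$ is not split, there are $t(a)/4$ disjoint $a$-skew quadruples.

Take a uniformly random partition $R=P\cup Q$. By Fact~\ref{two}, Chernoff's inequality and a union bound over $k^{O(1)}$ events, we may fix it so that:
\begin{enumerate}[(P1)]
\item $P$ contains at least $N/3$ vertices that are not poor.
\item Let $\bu$ have at most $4d$ entries, let $X$ be $R$ or $R\setminus E(\bu)$, and let $k^{0.01}/2\le h\le k$. If $c_\bu$ is not $(a,h)$-flat on $X$, then $Q\cap X$ contains two $a$-separated sets of size $h/5$.
\item If $a$ is not split, then $Q$ contains $t(a)/100$ disjoint $a$-skew quadruples.
\end{enumerate}
We will embed $G$ in $P$. At least one of the two sets in (P2) avoids the class of $F_y(f(y))$ modulo $\Gamma_a$. A greedy choice then gives the following.
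\begin{enumerate}[(P4)]
\item If $F_y$ is not $(a,h)$-flat for $z$ single-vertex sites $y\in Y$, with $h$ as in (P2), then there are $\min\{z,h/5\}$ independent switches with values outside $\Gamma_a$. If non-flatness holds on $R\setminus E(f(N_G(y)))$, the new positions can be taken in that set.
\end{enumerate}

Put $B=\max\{M,(k/(\mu+1))^{1.02}\}$, so that $t(B)\le\mu+1$.

\medskip
\noindent\textbf{Case 1: at least $N/6$ vertices $u\in P$ are not poor and have $a_u>B^{1.02}$.}

By Fact~\ref{gcd}, the least split divisor $a_1$ divides all the others. Let $X_1$ be a set of at most $t(a_1)$ vertices meeting every $a_1$-skew quadruple. There are $g\in\Gamma$ and a function $b$ such that
\begin{equation}\label{affine}
c(xw)\equiv g+b(x)+b(w)\pmod{\Gamma_{a_1}}\qquad\text{for distinct }x,w\notin X_1.
\end{equation}
(Colorings of this form also appear in \cite{KLMS,CH}.) Indeed, working modulo $\Gamma_{a_1}$ outside $X_1$, the difference $c(xw)-c(xw')$ does not depend on $x$. So it equals $b(w)-b(w')$ for some function $b$. Then $c(xw)-b(w)$ depends only on $x$, and symmetry gives \eqref{affine}.

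Let $a_2$ be the least multiple of $a_1$ such that $jb$ is $(a_2,t(a_2))$-flat on $R\setminus X_1$. It divides every other such multiple. Put $H=\Gamma_{a_2}$. Outside at most $2k$ vertices, $b$ takes at most $j$ values modulo $H$. So among the vertices specified in this case there is a set $W_0$ of size $N/(7j)$ whose edges are all congruent modulo $H$.

Lemma~\ref{free} gives $W\subset W_0$ with $|W|\ge N/(7jB^{0.01})$. We have $|W|\ge|U|$. This is clear if $B=M$, and otherwise $|U|\le k/(\gamma_0B^{0.98})$. Embed $U$ in $W$ uniformly at random. By \eqref{rich}, for each $y\in J$ the tuple $f(N_G(y))$ is rich and $B$-free with probability at least $1/(2j+2)$. Fix an outcome in which this holds for at least $\gamma k$ vertices $y\in J$. Embed $Y$ arbitrarily in the rest of $W_0$. Since $G$ has $k$ edges, $c(f)\in H$.

The sites are the vertices of $J$ and the edges of $\cM$. Let $a\ge M$ with $a_2\nmid a$. We check condition (a) of Definition~\ref{adj}.
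\begin{itemize}
\item If $a\le B$, apply (P4) to the vertices of $J$ with $B$-free tuples.
\item Suppose $a>B$ and $a$ is split. Then $a_1\mid a$, so $jb$ is not $(a,t(a))$-flat on $R\setminus X_1$. For $y\in J$, by \eqref{affine}, $F_y-jb$ is constant modulo $\Gamma_a$ outside $X_1\cup f(N_G(y))$. Thus $F_y$ is not $(a,t(a)/2)$-flat, and (P4) applies.
\item Suppose $a>B$ and $a$ is not split. Then $\mu\ge t(B)-1\ge t(a)/2$. Assign each quadruple $x,x',w,w'$ from (P3) to its own edge of $\cM$. Consider the four switches that send one end of this edge to $x$ or $x'$ and the other to $w$ or $w'$. The alternating sum of their values is the alternating sum of the quadruple. So one of the four values lies outside $\Gamma_a$.
\end{itemize}
Hence $f$ is adjustable.

\medskip
\noindent\textbf{Case 2: at least $N/6$ vertices $u\in P$ are not poor and have $a_u\le B^{1.02}$.}

There is $A=2^i>K/2$ such that at least $N/(6i^2)$ of these vertices have $A\le a_u<2A$. Let $W$ be the set of them. We will shrink $W$ several times. As $K$ is large, $B>M$. Hence $A\le(k/(\mu+1))^{1.0404}$, which gives
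\begin{equation}\label{cover}
|U|\le k/(\gamma_0A^{0.96}).
\end{equation}
Say that $A$ is \emph{small} if $A\le k^{1/(20j)}$.

\smallskip
\emph{Step 1: a common divisor.} Choose $p_0\ge j$ with $\sum_{p>p_0}p^{-4/3}\le\eta_0$. We find a subset of $W$ of size at least $N/A^{0.75}$, again called $W$, and a common divisor $a_0$ of its numbers $a_u$ such that:
\begin{enumerate}[(i)]
\item no prime $p\le p_0$ divides any $a_u/a_0$;
\item $\gcd(a_x,a_y)=a_0$ for all but an $\eta_0$ fraction of the pairs $x,y$;
\item all but an $\eta_0$ fraction of the tuples are faithful;
\item if $A$ is not small, all but an $\eta_0$ fraction of the tuples are $A^{0.95}$-free.
\end{enumerate}
If $A$ is not small, then $k$ has $k^{o(1)}=A^{o(1)}$ divisors. Keep the vertices with the most common value $a_0$ of $a_u$. Then apply Lemma~\ref{faithful}, followed by Lemma~\ref{free} with $A^{0.95}$ in place of $B$. The fraction of unfaithful tuples remains below $A^{-0.02}$.

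If $A$ is small, we extract a kernel as in proofs of the sunflower lemma (see \cite{ALWZ}). First keep the vertices for which the part of $a_u$ composed of primes up to $p_0$ takes its most common value, and call this value $a_0$. This costs a factor $A^{o(1)}$. Then repeat the following round.
\begin{quote}
Shrink $W$ by Lemma~\ref{faithful}. Choose an integer $r\ge1$ maximizing $r^{2/3}|\{u\in W:a_0r\mid a_u\}|$. Replace $W$ by this set and $a_0$ by $a_0r$.
\end{quote}
Stop after the first round in which $r\le A^{0.01/j}$. As $a_0<2A$, there are $O(1)$ rounds, and together they cost a factor at most $A^{2/3+o(1)}$. The final fraction of unfaithful tuples is at most $A^{-0.03}r^{2j/3}\le A^{-0.02}$. By the maximality of $r$, for each prime $p$ at most a $p^{-2/3}$ fraction of $W$ has $a_0p\mid a_u$. For $p\le p_0$ no vertex does. This gives (ii).

\smallskip
\emph{Step 2: the primes dividing $D$.} Put $q_0=k/a_0$. Let $\Pi$ be the set of prime powers that divide both $k$ and $Dq_0$ but not $q_0$. Then $|\Pi|\le\log_2D$. Call $\pi\in\Pi$ \emph{settled} if, for each $x\in W$, the row $c_x$ is constant modulo $\pi$ on all but $s(A)$ vertices of $W$. This property survives when $W$ shrinks. Call a tuple \emph{$\pi$-flat} if $c_\bu$ is constant modulo $\pi$ outside $k/A^{0.94}$ vertices of $R$.

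Suppose that $\pi$ is unsettled and at least an $\eta$ fraction of the tuples in $W$ are $\pi$-flat. Fix $u_2,\dots,u_j$ such that $(x,u_2,\dots,u_j)$ is $\pi$-flat for at least $\eta|W|$ vertices $x\in W$. By (i), the function $c_{u_2}+\dots+c_{u_j}$ takes at most $D$ values modulo $\pi$ outside $js(A)$ vertices. So it is constant modulo $\pi$ on at least $\eta|W|/(2D)$ of these $x$. Replacing $W$ by them settles $\pi$.

After at most $|\Pi|$ such replacements, each unsettled $\pi$ has at most an $\eta$ fraction of $\pi$-flat tuples. The set $W$ has shrunk by a factor bounded in terms of $\eta$ and $d$. Thus $|W|\ge N/A^{0.8}$, and (ii)--(iv) hold with $\eta$ in place of $\eta_0$. In particular $s(A)$ and, by \eqref{cover}, $|U|$ are $o(|W|)$.

\smallskip
\emph{Step 3: embedding $U$.} Let $q$ be the least common multiple of $q_0$ and the settled prime powers. Pick $x,y,z,w\in W$ independently at random. With probability $1-O(\eta)$ they are distinct, any two satisfy (ii), and none lies in an exceptional set of another. Here we count both the sets $E_u$ and the exceptional sets for settled prime powers. Comparing the edges $xy$ and $zw$ first through $xz$ and then through $yw$, we obtain
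\[c(xy)-c(zw)\in(\Gamma_{a_x}+\Gamma_{a_z})\cap(\Gamma_{a_y}+\Gamma_{a_w})=\Gamma_{a_0}=q_0\Gamma.\]
The first equality is the distributive law for $\gcd$ and $\operatorname{lcm}$. The comparison through $xz$ also shows that the difference vanishes modulo each settled $\pi$. So there is $g\in\Gamma$ such that all but an $O(\eta)$ fraction of the pairs in $W$ have color $g$ modulo $q$. Call these pairs \emph{regular}. All but $O(\sqrt\eta)|W|$ vertices of $W$ lie in at most $\sqrt\eta|W|$ irregular pairs; call them \emph{typical}.

Embed $U$ in a degeneracy order. Send each vertex to a uniformly random unused typical vertex that forms regular pairs with the images of its earlier neighbors. There are always $(1-O(\sqrt\eta))|W|$ choices. So for $y\in J$, the tuple $f(N_G(y))$ takes each value with probability at most $(1+O(\sqrt\eta))|W|^{-j}$.

Call $y\in J$ \emph{good} if its tuple is rich, faithful, not $\pi$-flat for any unsettled $\pi$, and also $A^{0.95}$-free if $A$ is not small. By \eqref{rich}, $y$ is good with probability at least $1/(j+1)-O(\sqrt\eta)\ge1/(2j+2)$. Fix an outcome with at least $\gamma k$ good vertices.

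\smallskip
\emph{Step 4: choosing $H$.} Call $a\ge A^{0.95}$ \emph{stable} if $F_y$ is $(a,t(a))$-flat for all but $t(a)$ vertices $y\in Y$. For example, $k$ is stable. Note that $t(a)\le k/A^{0.94}<\gamma k/2$ in this range.

If $a$ and $a'$ are stable, some good $y$ has $F_y$ flat for both. By faithfulness, $D\gcd(a,a')$ is a multiple of some $a_u\ge A$. So $\gcd(a,a')\ge A^{0.95}$, and $\gcd(a,a')$ is stable by Fact~\ref{gcd}. Hence the least stable divisor $a_*$ divides all the others. Put $H=\Gamma_{a_*}$.

We claim that $q\Gamma\subset H$, that is, $k/a_*$ divides $q$. Take a good $y$ for which $F_y$ is $(a_*,t(a_*))$-flat. Faithfulness gives $a_0\mid Da_*$, so $k/a_*$ divides $Dq_0$. A prime power $\pi$ dividing $k/a_*$ therefore divides $q_0$ or lies in $\Pi$. In the second case the tuple of $y$ is $\pi$-flat, so $\pi$ is settled. This proves the claim.

\smallskip
\emph{Step 5: embedding $Y$.} For $y\in Y$, let $Z_y$ be the set of vertices of $W\setminus f(U)$ that lie outside $E(f(N_G(y)))$ and form regular pairs with all of $f(N_G(y))$. Then $|Z_y|\ge|W|/2>t(a_*)$, and on $Z_y$ we have
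\begin{equation}\label{target}
F_y\equiv d_G(y)\,g\pmod H.
\end{equation}
At most $t(a_*)$ vertices $y$ have $F_y$ not $(a_*,t(a_*))$-flat. Place these first, at distinct vertices of their sets $Z_y$. For every other $y$, flatness and $|Z_y|>t(a_*)$ imply that \eqref{target} holds on all but $t(a_*)$ vertices of $R$. We can therefore place these $y$ greedily in $P$, outside $E(f(N_G(y)))$, at vertices satisfying \eqref{target}. Now $c(f)\equiv kg=0\pmod H$.

The sites are the vertices of $Y$. Let $a\ge M$ with $a_*\nmid a$.
\begin{itemize}
\item If $a\ge A^{0.95}$, then $a$ is not stable, and (P4) gives condition (a) of Definition~\ref{adj}.
\item If $a<A^{0.95}$ and $A$ is not small, then the good vertices have $A^{0.95}$-free tuples. Again (P4) gives (a).
\item Suppose $a<A^{0.95}$ and $A$ is small. Let $y$ be good, with tuple $\bu$. Since $Da<A$, faithfulness shows that $F_y$ is not $(a,k/A^{0.94})$-flat on $R\setminus E(\bu)$. So (P4) gives $k^{0.9}$ independent switches with values outside $\Gamma_a$, each having its old and new positions outside the corresponding $E(\bu)$. Such a value lies in $\sum_i\Gamma_{a_{u_i}}$, so its order is at most $(2A)^j\le k^{0.1}$. At most $k^{0.2}$ elements of $\Gamma$ have order this small, and (b) follows by pigeonholing.
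\end{itemize}
Thus $f$ is adjustable. By (P1), the two cases are exhaustive.
\end{proof}

\section{Theorem \ref{sharp}}

For prime moduli each switch costs only one spare vertex. When there are too few switches, we show that the coloring is structured enough to embed all of $G$. We use the notation $c_\bu$ and $F_y$, and Fact~\ref{two}, with $\Gamma=\ZZ_p$ and $a=1$.

\begin{proof}[Proof of Theorem \ref{sharp}]
We may assume that $G$ has no isolated vertices. We have $n\ge m/d\ge C_0d^2p$. Let $|R|=N=n+p-1$, and suppose that $c$ has no zero-sum copy of $G$. As in Lemma~\ref{skeleton}, $G$ has an independent set of $n/(4d)$ vertices of degree at most $4d$. Choose a subset $Y$ with $|Y|\ge n/(8d)$ in which either all degrees or no degrees are divisible by $p$.

The following configuration cannot occur.
\begin{enumerate}[$(*)$]
\item There are $p-1$ vertices $y\in Y$, an injection $f$ of the union of their neighborhoods, and $2(p-1)$ further distinct vertices $w_y,w_y'$ with $F_y(w_y)\ne F_y(w_y')$.
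\end{enumerate}
Indeed, exactly enough vertices would remain to embed the rest of $G$. By the Cauchy--Davenport theorem, the choices between $w_y$ and $w_y'$ would then produce every sum.

\smallskip
\emph{Step 1: the structure of $c$.} Call a tuple $\bu$ of distinct vertices \emph{even} if $c_\bu$ is constant outside $\bu$ and $20p$ further vertices. Put $\varepsilon=1/(100d)$. We claim that for some $j\le4d$, at least a $1-\varepsilon$ fraction of the $j$-tuples of distinct vertices are even.

Suppose not. Take $200dp$ vertices of $Y$ and embed the union of their neighborhoods uniformly at random. This uses at most $N/100$ vertices. Each of the chosen vertices $y$ has an uneven tuple with probability more than $\varepsilon$. In that event Fact~\ref{two} gives two sets of size $10p$, avoiding the tuple, on which $F_y$ has no common value. By Markov's inequality, with conditional probability at least $1/2$ at most $p$ of their vertices are occupied. So in some outcome, $p$ vertices $y$ have $9p$ free vertices in each of their two sets. This yields $(*)$, and the claim follows.

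Fix $u_2,\dots,u_j$ such that the set $W$ of $x$ with $(x,u_2,\dots,u_j)$ even has size at least $(1-\varepsilon)(N-4d)$. Put $b=-\sum_{i\ge2}c_{u_i}$. For each $x\in W$ there are $g_x\in\ZZ_p$ and a set $E_x$ of at most $20p$ vertices such that $c(xw)=g_x+b(w)$ for all $w\in W\setminus(E_x\cup\{x\})$.

If $g_x-b(x)\ne g_w-b(w)$, then $w\in E_x$ or $x\in E_w$. This cannot hold for all $2500p^2$ pairs between two sets of size $50p$. By Fact~\ref{two}, we can therefore delete at most $100p$ vertices from $W$ so that, for some $g$,
\begin{equation}\label{form}
c(xw)=g+b(x)+b(w)\qquad\text{for }x\in W,\ w\in W\setminus(E_x\cup\{x\}).
\end{equation}
We still have $|W|\ge n-|Y|/2$. When a $2d$-degenerate graph is embedded greedily in $W$, keeping \eqref{form} on all its edges forbids at most $40dp$ positions at each step. We have $|Y|/2\ge C_0dp/16$ spare vertices for embedding $G-Y$, which is ample.

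\smallskip
\emph{Step 2: embedding $G-Y$.} We find an injection $f$ of $G-Y$ and values $\tau_y$ for $y\in Y$ such that:
\begin{itemize}
\item the colors on the image of $G-Y$ and the values $\tau_y$ together sum to zero;
\item each $F_y$ equals $\tau_y$ on at least $3p$ unused vertices.
\end{itemize}
If $b$ equals a constant $b_0$ on all but $200dp$ vertices of $W$, discard those vertices. Embed $G-Y$ greedily, and take $\tau_y=d_G(y)(g+2b_0)$.

Otherwise there are $S_1,S_2\subset W$ of size $100dp$ on which $b$ has no common value. Suppose that the degrees in $Y$ are not divisible by $p$. Embed the neighborhoods of $p-1$ vertices $y\in Y$ in $W\setminus(S_1\cup S_2)$. Choose distinct $w_y\in S_1$ and $w_y'\in S_2$ outside the sets $E_x$ for $x\in f(N_G(y))$. Then $F_y(w_y)-F_y(w_y')=d_G(y)(b(w_y)-b(w_y'))\ne0$, which is $(*)$.

So all degrees in $Y$ are divisible by $p$, and in particular $p\le4d$. It now suffices to embed $G-Y$ in $W$, respecting \eqref{form}, with
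\begin{equation}\label{weights}
\sum_{v\notin Y}d_G(v)\,b(f(v))=0,
\end{equation}
and to take $\tau_y=\sum_{v\in N_G(y)}b(f(v))$. Let $V'$ be the set of vertices whose degree is not divisible by $p$.

If $|V'|\ge p-1$, duplicate $p-1$ vertices of $V'$ in $G-Y$. Embed the resulting $2d$-degenerate graph greedily. Put one copy of each duplicated vertex in $S_1$, the other copy in $S_2$, and all remaining vertices in $W\setminus(S_1\cup S_2)$. By the Cauchy--Davenport theorem, some choice of copies satisfies \eqref{weights}.

If $|V'|<p-1$, note that $|W|/p\ge100dp$ because $p\le4d$. So $b$ equals a constant $b_0$ on some $100dp$ vertices of $W$. Reserve these for $V'$ in the greedy embedding. The sum in \eqref{weights} is then $2mb_0=0$.

\smallskip
\emph{Step 3: embedding $Y$.} Join $y\in Y$ to an unused vertex $w$ if $F_y(w)\ne\tau_y$. A matching of size $p-1$ in this bipartite graph would give $(*)$, since each $y$ also has $3p$ positions of value $\tau_y$. By K\H{o}nig's theorem, the graph has a vertex cover of size at most $p-2$.

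Discard the host vertices in this cover; at least $|Y|$ unused vertices remain. Place each $y$ in the cover at a position of value $\tau_y$, and then place the rest of $Y$ arbitrarily. Every $y$ contributes $\tau_y$, so this copy of $G$ has sum zero, a contradiction.
\end{proof}

\section{Conclusion}\label{sec:conc}

Theorem~\ref{main} leaves the conjecture of \cite{KLMS} open only for non-cyclic groups. Our proof relies on there being one subgroup of each order, most heavily in Case~2. A simple test case for other groups is the disjoint union of a fixed clique $K_r$ and a star, with $|\Gamma|$ edges in total. For this graph the conjecture implies the following statement. Every $\Gamma$-coloring of a complete graph on $C_r|\Gamma|$ vertices has a vertex $u$, and a copy of $K_r$ avoiding $u$, whose sum lies in the subgroup generated by the colors at $u$. We could neither prove nor disprove this for $\Gamma=\ZZ_p^{\,e}$ in general.

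Two quantitative questions also remain. We do not know the smallest function of $d$ that can replace $C_0d^3$ in Theorem~\ref{sharp}. It would also be interesting to know whether the bound $n+O_d(k)$, which we have shown for prime $k$, holds for every $k$ dividing $m$.

\end{document}
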